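# The integral cohomology groups of oriented Grassmannians

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the cohomology groups of every oriented real Grassmannian, with mod 2 and with integer coefficients. The mod 2 Poincaré polynomial satisfies a recursion of logarithmic depth, and a closed formula counts the summands $\mathbb Z/4$ in each degree. We deduce exactly which oriented Grassmannians have torsion of order 4, and we compute the characteristic rank in all open cases. This proves the conjectures of Matszangosz and Wendt on the torsion and deficiency of oriented Grassmannians. Their characteristic rank conjecture holds except in two infinite families, where it is off by one.

## 1. Introduction

Let $G_k(n)$ be the Grassmannian of $k$-planes in $\mathbb R^n$. For $0<k<n$ let $\widetilde G_k(n)\cong\widetilde G_{n-k}(n)$ be its double cover, the oriented Grassmannian. Put $N=k(n-k)$ and $\mathbb F=\mathbb F_2$.

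### Previous results

The rational cohomology of $\widetilde G_k(n)$ is classical. At the prime 2 the following was known.

* Ozawa [O] expressed the mod 2 Betti numbers through ranks of combinatorial matrices, which must be computed case by case. The mod 2 ring is known for $k\le3$ (see [MW1] and its references) and for $k=4$ with $n$ a power of 2 [CJP].
* The *characteristic rank* is the largest degree up to which the mod 2 cohomology is generated by the tautological Stiefel–Whitney classes. It is known for $k\le4$ [PPR, PR]. For $k\ge5$, Matszangosz and Wendt conjectured a formula [MW1]. They proved that it is an upper bound and is attained for $\widetilde G_5(2^m-1)$, $\widetilde G_5(2^m)$ and $\widetilde G_6(2^m)$ [MW2].
* The integral cohomology is known for $k\le2$ and in small cases such as $\widetilde G_3(8)$ and $\widetilde G_3(10)$ (see [J]). Matszangosz and Wendt [MW2] showed that 4 kills all torsion, and found elements of order 4 for $\widetilde G_5(2^m-1)$ and $\widetilde G_6(2^m)$, $m\ge4$.

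### Mod 2 cohomology

For $n\ge2$, let $q$ be the power of 2 with $q<n\le 2q$, and put
$$s=n-q,\qquad r=2q-n,\qquad \gamma_i=t^{(k-2i)(s-i)+i(q-k+i)}\binom si_{t^2}.$$
Here $\binom{\cdot}{\cdot}_t$ is the Gaussian binomial coefficient, and $i$ ranges over the integers with $0\le i\le s$ and $0\le k-2i\le r$. Write $[u,v]$ for a graded Jordan block occupying degrees $u,\dots,v$.

**Theorem A.** *The Jordan blocks of $w_1$ on $H^*(G_k(n);\mathbb F)$ have length at most $2q$. Those of smaller length are as follows. For each $i$, each term $t^e$ of $\gamma_i$ and each block $[u,v]$ of $H^*(G_{k-2i}(r);\mathbb F)$, counted with multiplicity, there is one block*
$$[e+u,\;e+v]\ \text{ if } i\equiv k \pmod 2,\qquad [e+v+1-q,\;e+u+q-1]\ \text{ otherwise.}$$
*The mod 2 Poincaré polynomial of $\widetilde G_k(n)$ is $P(t)=C_{n,k}(t)+t^NC_{n,k}(t^{-1})$, where $C_{n,0}=C_{n,n}=1$ and*
$$C_{n,k}=\sum_{i\equiv k}\gamma_iC_{r,k-2i}+\frac{1-t}{1-t^{2q}}\left(\binom nk_t-\sum_{i\equiv k}\gamma_i\binom r{k-2i}_t+t^q\sum_{i\not\equiv k}\gamma_i\binom r{k-2i}_t\right).$$

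### Integral cohomology

Iterate the step $n\mapsto r$. Put $n_1=n$. While $n_i\ge2$, let $q_i$ be the power of 2 with $q_i<n_i\le2q_i$, and put
$$s_i=n_i-q_i,\qquad h_i=q_i-1,\qquad n_{i+1}=2q_i-n_i.$$
This defines *levels* $i=1,\dots,l$, and $\sum s_i=\bar n:=\lfloor n/2\rfloor$. Cut $\{0,\dots,\bar n-1\}$ into consecutive intervals $J_1,\dots,J_l$ of sizes $s_1,\dots,s_l$. For $j\in J_i$ put $d_j=2j+1+q_i-n$. Let $\sigma=(1,-1,1,\dots)\in\mathbb Z^l$ and $\kappa=\lfloor k/2\rfloor$.

Replacing $k$ by $n-k$ if necessary, we are in one of two cases.

* **(E)** $k$ is even. Let $\mathcal I$ be the set of $\kappa$-subsets of $\{0,\dots,\bar n-1\}$.
* **(O)** $k$ is odd and $n$ is even. Let $\mathcal I$ be the set of $\kappa$-subsets of $\{0,\dots,\bar n-2\}$.

For $I\in\mathcal I$ put $m_i=\sum_{j\in I\cap J_i}(-1)^j$ and $d(I)=N/2+\sum_{j\in I}d_j$. Let $\bar m=(m_1,\dots,m_l)$, with the last entry replaced by $0$ if $q_l=1$ or $k$ is odd. Define
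$$\begin{aligned}
\text{(E)}\quad& x^\pm(I)=\pm\bar m, && p^\pm(I)=d(I)\pm\textstyle\sum m_ih_i;\\
\text{(O)}\quad& x^\pm(I)=\bar m\pm\sigma, && p^\pm(I)=d(I)+\textstyle\sum m_ih_i\pm\frac{n-1}2 .
\end{aligned}$$

For $x\in\mathbb Z^l$ put $\varepsilon_i=\operatorname{sgn}x_i$. A pair of positive integers $(i,\nu)$ is *admissible* if $x_1,\dots,x_{i-1}$ are even and $\varepsilon_i\cdot(x_i,\dots,x_l)>(2\nu,0,\dots,0)$ lexicographically. Put
$$\theta(x)=\sum_{(i,\nu)\text{ admissible}}t^{-x_1h_1-\dots-x_{i-1}h_{i-1}-2\nu\varepsilon_ih_i+(1-\varepsilon_i)/2}.$$

**Theorem B.** *The group $H^*(\widetilde G_k(n);\mathbb Z)$ is a sum of copies of $\mathbb Z$, $\mathbb Z/2$ and $\mathbb Z/4$. The polynomials $T_0,T_2,T_4$ counting these summands by degree are*
$$T_0=\sum_{I\in\mathcal I,\,\pm}t^{p^\pm(I)},\qquad T_4=\sum_{I\in\mathcal I,\,\pm}t^{p^\pm(I)}\,\theta(x^\pm(I)),\qquad T_2=\frac{t\,(P-T_0)}{1+t}-T_4 .$$

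For example, for $\widetilde G_5(10)$ we have $(q_i)=(8,4,1)$. Only two terms contribute to $T_4$: the set $\{0,2\}$ with $x^+=(2,0,1)$, $p^+=25$, and the set $\{1,3\}$ with $x^-=(-2,0,-1)$, $p^-=0$. So $T_4=t^{11}+t^{15}$.

The formula reproduces the computer calculations in [MW2, Remark 8.10] for $\widetilde G_5(15)$ and $\widetilde G_6(16)$. It reproduces the other four lists there after lowering each printed degree by one. That shift is also needed for those lists to satisfy Poincaré duality.

### Consequences

We now normalize $k\le n/2$, and read the conjectures of [MW2] with this convention.

**Theorem C.** *The group $H^*(\widetilde G_k(n);\mathbb Z)$ has an element of order 4 except in the following cases, where it has none:*

1. *$k\le4$;*
2. *$k$ is odd and $n$ is a power of 2;*
3. *$k=5$ and $n-1$ is a power of 2.*

**Theorem D.** *For $k\ge5$, the characteristic rank of $\widetilde G_k(n)$ is $\min(2q-2,\;ks+q-2)$, with exactly these exceptions:*

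* *it is $2q-3$ if $n=q+2\ge18$ and $k\in\{q/2,\,q/2+1\}$;*
* *it is $10$, $13$, $13$ for $\widetilde G_5(10)$, $\widetilde G_5(11)$, $\widetilde G_6(12)$ respectively.*

The characteristic rank conjecture [MW2, Conjecture 2.3] asserts the formula without exceptions for $q\ge16$. It first fails at $n=18$.

The *deficiency* $\delta$ of $\widetilde G_k(n)$ is $0$ if one of the $k$ standard relations of $H^*(G_k(n);\mathbb F)$ becomes redundant modulo $w_1$, and is $1$ otherwise [MW2, Proposition 4.10].

**Corollary E.** *The torsion of $H^*(\widetilde G_k(n);\mathbb Z)$ is killed by $2^{\delta+1}$. For $k\ge5$:*

1. *$\delta=0$ if and only if $k$ is odd and $n=2q$.*
2. *There is a summand $\mathbb Z/4$ in degree $\min(2q-1,ks+q-1)$ if $k$ is even, and also if $k$ is odd, $n<2q$ and $ks>q$.*

Theorem C and Corollary E prove Conjectures 4.13 and 8.6 of [MW2], and the oriented Grassmannian case of Conjecture 4.14. We do not determine cup products.

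### Method

We view $H^*(G_k(n);\mathbb F)$ as an exterior power of a module over the algebra generated by $\mathrm{Sq}^1$ and $w_1$. A Pfaffian construction relates the exterior powers for $n$ and for $r$.

Theorem A gives the Jordan type of a regular nilpotent element on all exterior powers in characteristic 2. The case $k=2$ is due to Korhonen [K]. The shape of the recursion was suggested by the theorem of Himstedt and Symonds [HS] for unipotent elements, where the answer is different. We also borrow the ideas of Margolis homology [AM], and of string modules [R] and endotrivial modules [CT] for dihedral groups. What we need about these is proved below.

## 2. An algebra of operators

Let $R=\mathbb F\langle a,b\rangle/(a^2,b^2)$ with $a,b$ of degree 1, and put $D=a+b$. Then $aD=Db$, $bD=Da$, the element $z=D^2$ is central, and $R=\mathbb F[D]\oplus\mathbb F[D]c$ for $c\in\{a,b\}$.

Declaring $a,b$ primitive makes $R$ a cocommutative Hopf algebra. Thus $a$, $b$ and all $D^{2^i}$ act by derivations on tensor products and exterior algebras. Modules are $\frac12\mathbb Z$-graded and, unless stated otherwise, finite-dimensional. Maps preserve degrees, and $t^pM$ is $M$ with degrees raised by $p$. We omit wedge signs.

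Let $V_n$ have basis $v_0,\dots,v_{n-1}$, with $v_i=0$ for $i\ge n$ and
$$\deg v_i=i-\tfrac{n-1}2,\qquad av_i=i\,v_{i+1},\qquad bv_i=(i+1)v_{i+1}.$$
It is a shift of $R/(Ra+RD^n)$. Let $\overline V_n$ be the same module with $a$ and $b$ interchanged. The dual $V_n^*$ is $V_n$ for even $n$ and $\overline V_n$ for odd $n$.

**Lemma 2.1.** *There is an isomorphism $H^*(G_k(n);\mathbb F)\cong t^{N/2}\Lambda^kV_n$ under which $w_1=D$ and $\{\mathrm{Sq}^1,\mathrm{Sq}^1+w_1\}=\{a,b\}$.*

*Proof.* The cohomology is the ring of symmetric polynomials in $y_1,\dots,y_k$ modulo the span of the Schur polynomials $s_\lambda$ with $\lambda_1>n-k$. Multiplication by the Vandermonde determinant $\Delta$ sends $s_\lambda$ to $\det(y_i^{\lambda_j+k-j})$, which we identify with $\prod_jv_{\lambda_j+k-j}$. On these determinants $w_1=\sum y_i$ acts as $D$ and $\mathrm{Sq}^1$ acts as $a$. Finally $\mathrm{Sq}^1\Delta=(k-1)w_1\Delta$, so $a$ corresponds to $\mathrm{Sq}^1+(k-1)w_1$. ∎

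If a primitive element $c$ acts on $M$ with square zero, put $H(M,c)=\ker c/\operatorname{im}c$. The Künneth formula holds. In particular, if $M$ has a basis $u_\alpha,cu_\alpha,w_\beta$ with $cw_\beta=0$, then $H(\Lambda M,c)$ is the exterior algebra on the classes of the $w_\beta$ and the $u_\alpha\cdot cu_\alpha$. Hence
$$\dim H(\Lambda^{2\kappa}V_n,c)=\binom{\bar n}{\kappa}\ \ (c=a,b),\qquad \dim H(\Lambda^{2\kappa+1}V_n,a)=2\binom{\bar n-1}{\kappa}\ \ (n\text{ even}).\tag{1}$$

For a power of two $q\ge2$ put
$$A=\mathbb F[D]/(D^{2q}),\qquad B=R/(D^{2q}),\qquad\partial=D^q.$$
Both algebras are finite-dimensional local Hopf algebras, so their free modules are injective. By inspection of Jordan blocks, an $A$-module is free if and only if it is $\partial$-acyclic.

**Lemma 2.2.** *A $B$-module $M$ that is acyclic for $a$, $b$ and $\partial$ is free.*

*Proof.* The socle of $B$ is spanned by $D^{2q-1}a=D^{2q-1}b$. After splitting off free summands we may assume that it kills $M$. Since $M$ is free over $A$, this gives $aM,bM\subseteq DM$.

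Suppose $x\ne0$ has the lowest degree in $M$. Both $a$ and $b$ are injective in this degree. So $ax=Dy$ and $by=Dy'$ with $y,y'$ nonzero of lowest degree. Then $0=a^2x=Dby=D^2y'$. This contradicts freeness over $A$, since $2q>2$. ∎

Call a module *negligible* if it is a sum of shifts of the indecomposable modules $R/(z^m)$, $m\ge1$. Free $B$-modules are negligible, and negligible modules are acyclic for $a$ and $b$. They are exactly the modules induced from the Hopf subalgebra $\mathbb F[z]$. By the tensor identity, the tensor product of a negligible module with any module is negligible. Write $M\sim M'$ if $M$ and $M'$ become isomorphic after adding negligible modules.

Put $X_q=\overline V_{2q-1}$ and $X_q^{-1}=X_q^*=V_{2q-1}$, and write $X_q^m$ for tensor powers. Thus $X_1=\mathbb F$. For $q\ge2$, each of the three homologies of $X_q$ is one-dimensional. Since $\dim X_q$ is odd, $\mathbb F$ is a summand of $X_q\otimes X_q^{-1}$, and the complement is free by Lemma 2.2. So
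$$X_q\otimes X_q^{-1}\sim\mathbb F.\tag{2}$$
By Krull–Schmidt, tensoring with $X_q^{\pm1}$ therefore preserves the number of non-negligible indecomposable summands.

## 3. The Pfaffian map and Theorem A

Theorem A is immediate for $n=2$. Let $q\ge2$ and $V=V_n$. The module $W=H(V,\partial)$ has basis $v_s,\dots,v_{q-1}$. It is $V_r$ for even $s$ and $\overline V_r$ for odd $s$. We have
$$H(\Lambda V,\partial)=\Lambda(\xi_0,\dots,\xi_{s-1})\otimes\Lambda W,\qquad \xi_j=[v_jv_{j+q}].$$
We shall realize this isomorphism by module maps.

Put $g_j=v_jv_{j+1}$. It is killed by $b$ for even $j$ and by $a$ for odd $j$. For any power of two $m$,
$$D^{m-1}g_j=\sum_{i=0}^{m-1}v_{j+i}v_{j+m-i}=v_jv_{j+m}.$$
So $D^{2q-1}g_j=0$. For $0\le j<s$ we therefore get an $R$-linear map
$$L_j:=t^{2j+1-s}X_q^{(-1)^j}\longrightarrow\Lambda^2V$$
sending the generator to $g_j$. Taking $m=q$ shows that it sends the nonzero class of $H(L_j,\partial)$ to $\xi_j$.

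**Lemma 3.1.** *There is an $R$-linear map $\psi:\Lambda^2W\to\Lambda^2V$ such that $[\psi(xy)]\equiv xy$ modulo the span of the $\xi_j$.*

*Proof.* Let $E$ be the infinite analogue of $V$, with basis $v_i$ for $i\ge0$. As in Lemma 2.1, $\Lambda^2E\cong\mathbb F[w_1,w_2]$ with $g_j=w_2^j$. So $\Lambda^2E=\bigoplus_{j\ge0}\mathbb F[D]g_j$, and each summand is an $R$-submodule. The summands with $j\ge s$ add up to $\Lambda^2\langle v_i:i\ge s\rangle$. Let $\rho$ be the projection onto this submodule, followed by its natural map to $\Lambda^2W$.

We claim that $\rho(v_iv_m)=0$ for all $i$ and all $m\ge n$. Since $v_iv_{m+1}=D(v_iv_m)+v_{i+1}v_m$, it suffices to take $m=n$. The case $i\ge s$ is clear. For $i<s$,
$$v_iv_n=\partial(v_iv_s)+v_{i+q}v_s.$$
Here $\rho(v_iv_s)=0$ because $\deg v_iv_s<\deg g_s$, and $\rho(v_{i+q}v_s)=0$ because $i+q\ge q$. This proves the claim.

Thus $\rho$ descends to $\Lambda^2V\to\Lambda^2W$, with $\rho(uv)=[u][v]$ for $\partial$-cycles $u,v\in V$. Apply this construction to $V^*$, whose $\partial$-homology is $W^*$, and let $\psi$ be the transpose. Its image consists of cycles, since $\partial W=0$. For cycles $f,g\in V^*$ we have
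$$\langle\psi(xy),fg\rangle=\langle xy,[f][g]\rangle,\qquad\langle\xi_j,fg\rangle=0.$$
The lemma follows. ∎

Extend $\psi$ to all even exterior powers by the Pfaffian
$$\psi(x_1\cdots x_{2j})=\sum_{\pi}\prod_{\{u,v\}\in\pi}\psi(x_ux_v),$$
where $\pi$ runs over the perfect matchings of $\{1,\dots,2j\}$. This expression is multilinear and alternating, and it is $R$-linear because $a,b$ act by derivations. The number of matchings is odd, so $[\psi(x)]\equiv x$ modulo the ideal $(\xi)=(\xi_0,\dots,\xi_{s-1})$.

Put $L=\bigotimes_{j<s}(\mathbb F\oplus L_j)$. Multiplying our maps together gives an $R$-linear map
$$\Phi:L\otimes\Lambda^{\rm even}W\longrightarrow\Lambda^{\rm even}V.\tag{3}$$
It preserves exterior degree if each $L_j$ is given exterior degree 2. On $\partial$-homology it is $\Lambda(\xi)$-linear and is the identity modulo the nilpotent ideal $(\xi)$. Hence *$\Phi$ is an isomorphism on $\partial$-homology.*

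*Proof of Theorem A.* Work over $A$. Tensor $0\to t^qX_q\to A\to\mathbb F\to0$ with a block and apply Schanuel's lemma. Up to free summands this gives
$$X_q\otimes[u,v]\cong[v+1-q,\;u+q-1].\tag{4}$$
In particular $X_q\otimes X_q\cong\mathbb F$ and $X_q\otimes W\cong V$ up to free summands. So there is an $A$-linear map $\phi:X_q\otimes W\to V$ inducing a graded automorphism of $W$ on $\partial$-homology. That automorphism is the identity, since the graded pieces of $W$ are one-dimensional over $\mathbb F_2$.

Define $X_q\otimes\Lambda^{2j+1}W\to\Lambda^{2j+1}V$ by
$$y\otimes x_0\cdots x_{2j}\longmapsto\sum_u\phi(y\otimes x_u)\,\psi(x_0\cdots\widehat{x_u}\cdots x_{2j}).$$
The number of terms is odd, so this too induces the identity modulo $(\xi)$. Together with (3) we obtain an $A$-linear map
$$L\otimes\left(\Lambda^{\rm even}W\oplus (X_q\otimes\Lambda^{\rm odd}W)\right)\longrightarrow\Lambda V$$
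that is an isomorphism on $\partial$-homology. Add a free module to the source to make it surjective. The kernel is then $\partial$-acyclic, hence free, and it splits off. Therefore, up to free summands,
$$\Lambda^kV_n\cong\bigoplus_i t^{-i(s-i)}\binom si_{t^2}\;X_q^{\,k-i}\otimes\Lambda^{k-2i}V_r .$$
Lemma 2.1 and (4) now give the stated blocks.

Let $C_{n,k}$ be the Hilbert series of $\operatorname{coker}w_1$, which counts the lower ends of blocks. Lengthen each block of the second kind by the interval $[e+u+q,\,e+v+q]$, so that it has length $2q$. The large bracket in Theorem A is the Hilbert series of these lengthened blocks together with the free blocks. Multiplying it by $(1-t)/(1-t^{2q})$ counts their lower ends. This proves the recursion.

Finally, the Gysin sequence makes $H^*(\widetilde G_k(n);\mathbb F)$ an extension of $\ker w_1$ by $\operatorname{coker}w_1$, and these two are Poincaré dual. ∎

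## 4. The $R$-module structure

For $j\in J_i$ put $L_j=t^{d_j}X_{q_i}^{(-1)^j}$. This agrees with the earlier definition when $i=1$. Put $L_I=\bigotimes_{j\in I}L_j$.

**Theorem 4.1.** *In case (E), $\Lambda^kV_n\sim\bigoplus_{I\in\mathcal I}L_I$. In case (O), $\Lambda^kV_n\sim\bigoplus_{I\in\mathcal I}V_n\otimes L_I$.*

*Proof.* (E) We use induction on $n$; the cases $n\le2$ are trivial. Let $\Phi:M\to M'=\Lambda^kV$ be the part of (3) of exterior degree $k$. The induction hypothesis for $W$, with indices shifted by $s$, gives $M\sim\bigoplus L_I$. By (2), every non-negligible indecomposable summand of $M$ has odd dimension.

Apply (3) to $V^*$. The factors that occur are $t^{2j+1-s}X_q^{(-1)^{j+n}}$, whose duals are the $L_{s-1-j}$. Transposing therefore gives a map $\Psi:M'\to M$ that is also an isomorphism on $\partial$-homology.

Fitting's lemma gives $M=M_1\oplus M_0$ and $M'=M_1'\oplus M_0'$, where $\Psi\Phi$ and $\Phi\Psi$ are invertible on the first summands and nilpotent on the second. Then $M_1\cong M_1'$, and $M_0,M_0'$ are $\partial$-acyclic. So $M_0$ has no summand of odd dimension, and it is negligible. For $c=a,b$, equation (1) now gives
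$$\dim H(M_1',c)=\dim H(M,c)=\binom{\bar n}\kappa=\dim H(M',c).$$
Thus $M_0'$ is also acyclic for $a$ and $b$. It is free by Lemma 2.2, so $M'\sim M$.

(O) Let $n$ be even and write $\Lambda^j=\Lambda^jV$. Multiplication $V\otimes\Lambda^{2\kappa}\to\Lambda^{2\kappa+1}$ is split by comultiplication, since $2\kappa+1$ is odd. The self-duality of $V$ gives the $R$-linear map
$$\Lambda^{2\kappa-1}\to V\otimes\Lambda^{2\kappa},\qquad y\mapsto\sum_i v_i\otimes v_{n-1-i}\,y.$$
It is split by contraction, since $n-2\kappa+1$ is odd. Its image lies in the kernel of multiplication, since $\sum_i v_iv_{n-1-i}=0$. So $\Lambda^{2\kappa+1}\oplus\Lambda^{2\kappa-1}$ is a summand of $V\otimes\Lambda^{2\kappa}$, and by (1) the complement is $a$-acyclic.

By (E) and (2), every non-negligible indecomposable summand of $V\otimes\Lambda^{2\kappa}$ is equivalent to some $V\otimes L_I$, and so has nonzero $a$-homology. Hence
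$$V\otimes\Lambda^{2\kappa}\sim\Lambda^{2\kappa+1}\oplus\Lambda^{2\kappa-1}.$$
The assertion follows by induction on $\kappa$ and cancellation, once we show that $V\otimes L_{\bar n-1}\sim V$.

Here $n_l=2q_l$ divides $n$. If $q_l=1$, then $L_{\bar n-1}=\mathbb F$. Otherwise $\bar n-1$ is odd, and $L_{\bar n-1}$ is $V_{2q_l-1}$ with its generator in degree 0. Then $V\otimes L_{\bar n-1}$ is a shift of $\mathbb F[x,y]/(x^n,y^{2q_l-1})$, with $a=\mathrm{Sq}^1$ and $D=x+y$. The element $1$ is killed by $a$ and by $D^n=(x^{2q_l}+y^{2q_l})^{n/2q_l}$. So it defines a section of the projection $y\mapsto0$ onto $V$. The complement is negligible by (2). ∎

## 5. Counting summands of order 4

For an $R$-module $M$ define
$$\Theta(M)=(aM\cap bM)/a(\ker D).$$
This is additive in $M$ and symmetric in $a,b$. It vanishes on negligible modules: for $M=R/(z^m)$, the intersection is spanned by $aD^{2m-1}$, and $D^{2m-1}\in\ker D$. The next statement is a quantitative form of [MW2, Proposition 5.3].

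**Proposition 5.1.** *Let $M=t^{N/2}\Lambda^kV_n$. The torsion of $H=H^*(\widetilde G_k(n);\mathbb Z)$ is killed by 4. Moreover, $T_0$ is the Hilbert series of $H(M,a)\oplus H(M,b)$, and $T_4$ is that of $\Theta(M)$.*

*Proof.* By symmetry we may take $a=\mathrm{Sq}^1$. Let $H_+$ and $H_-$ be the integral cohomology of $G_k(n)$, untwisted and twisted by $w_1$ respectively. All their torsion is killed by 2 ([E]; [HMW, Theorem 1.3]).

By the Bockstein sequences, reduction mod 2 therefore maps $H_+$ onto $\ker a$, and maps $\operatorname{Tors}H_-$ isomorphically onto $bM$. Also, the graded ranks of $H_+$ and $H_-$ are the graded dimensions of $H(M,a)$ and $H(M,b)$.

In the Gysin sequence
$$H_+^{p-1}\xrightarrow{e}H_-^p\xrightarrow{\pi^*}H^p\longrightarrow H_+^p\xrightarrow{e}H_-^{p+1},$$
the class $e$ is 2-torsion and reduces to $w_1$. This gives $T_0$. If $y\in H$ is torsion, then $2y=\pi^*x$ for some $x$. This $x$ is torsion because $\ker\pi^*$ is. Hence $4y=0$.

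For $x\in\operatorname{Tors}H_-$, the class $\pi^*x$ is divisible by 2 exactly when the reduction of $x$ lies in $DM$. It vanishes exactly when that reduction lies in $D(\ker a)$. Thus
$$2\operatorname{Tors}H\cong(bM\cap DM)/D(\ker a).$$
This space and $\Theta(M)$ are both isomorphic to $a^{-1}(bM)/(\ker a+\ker D)$, via $D$ and $a$ respectively. Finally, $\dim 2\operatorname{Tors}H^p$ is the number of summands $\mathbb Z/4$ in $H^p$. ∎

## 6. String modules and Theorem B

A *path* is a finite sequence of heights in $\frac12\mathbb Z$ whose consecutive differences are nonzero integers of alternating sign. Join consecutive terms by unit steps, forming the *arms*, and label the steps of the whole path alternately $a$ and $b$.

The associated *string module* $S$ has one basis vector for each vertex, with degree equal to its height. A step labelled $c$ means that $c$ sends its lower vertex to its upper vertex. All other actions are zero.

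An end has *type* $c$ if it meets no $c$-step. The ends of type $c$ form a basis of $H(S,c)$. A term of the path has *direction* $+1$ if it is a local maximum and $-1$ if it is a local minimum. We regard the one-point path as having two ends, of types $a$ and $b$, both of direction $0$.

**Lemma 6.1.** *In degree $p$, $\dim\Theta(S)=\sum(\lceil e/2\rceil-1)$. The sum runs over the maximal subpaths oscillating between heights $p-1$ and $p$, and $e\ge1$ is the number of steps of the subpath.*

*Proof.* The pair of maps $a,b:S^{p-1}\to S^p$ splits according to these subpaths. For one subpath, $aS\cap bS$ is spanned by the upper vertices meeting two of its steps. The kernel of $D$ is zero unless both ends of the subpath are lower vertices. In that case it is spanned by the sum of the lower vertices, which $a$ does not kill. Counting gives the formula. ∎

Fix a power of two $q\ge2$ and put $h=q-1$. Consider a path with at least one arm, all of whose arms have length less than $2q$. Exclude the path consisting of a single arm of length $2q-1$. Choose a sign $\varepsilon$ for each end; we say that the end is *raised* or *lowered* accordingly. The corresponding *$q$-move* is the following operation.

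* An interior term $p$ of direction $\eta$ becomes $p-\eta q$.
* An end $p$ of direction $\eta=-\varepsilon$ becomes $p+\varepsilon h$.
* An end $p$ of direction $\eta=\varepsilon$ becomes the two terms $p-\eta q$ and $p+\varepsilon h$, the latter outermost.

If a terminal arm acquires length zero, we delete it.

To interpret moves algebraically, put $U_c=B/Bc$. A homogeneous $c$-cycle in a $B$-module $M$ defines a map from a shift of $U_c$ to $M$. Given several such cycles, add a free module to the sum of their sources so that the total map to $M$ is surjective. Let $K(M;\text{cycles})$ be $t^{-q}$ times the kernel.

By Schanuel's lemma, $K$ is well defined up to free summands. It depends only on the homology classes of the cycles, since the map defined by a boundary factors through $B$. Adding a negligible $B$-module to $M$ adds a negligible module to $K$, because the kernel of $B\to R/(z^m)$ is a shift of $R/(z^{q-m})$.

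**Lemma 6.2.** *Up to free summands, $K(S;\text{raised ends})$ is the string module obtained by the $q$-move. Each end keeps its type.*

*Proof.* The module $B$ consists of a generator and two strands $D^{i-1}a$ and $D^{i-1}b$, $1\le i\le2q$, which meet in degree $2q$. The module $U_c$ consists of a generator and one strand, ending in degree $2q-1$.

Cover $S$ by a copy of $U_c$ at each raised end of type $c$, and a copy of $B$ at every other local minimum. Each basis vector of the cover maps to a vertex or to zero. Interior maxima and raised maximal ends have two preimages among the basis vectors, and every other vertex has one. So the kernel has a basis consisting of the sums of these pairs and the basis vectors that map to zero.

This basis forms a string. The sum over a maximum $p$ is a local minimum at height $p$, from which the two strands continue upward. A copy of $B$ generated at height $p$ gives a local maximum at $p+2q$. A raised end $p$ gives an end at $p+2q-1$, the top of its copy of $U_c$. A lowered end $p$ of type $c$ gives an end at $p+1$, namely $c$ times its preimage. In both cases the new end meets no $c$-step. Subtracting $q$ from all heights gives the move. ∎

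The tensor identity gives $U_a\otimes M\cong B\otimes_{\mathbb F[a]/(a^2)}M$. This is a free module plus one copy of $U_a$ for each vector in a basis of $H(M,a)$. We draw two consequences for the paths just considered.

**(i)** *Tensoring with $X_q$ is the move that raises the ends of type $a$ and lowers those of type $b$. Tensoring with $X_q^{-1}$ does the opposite.* To see this, tensor $0\to t^qX_q\to U_a\to\mathbb F\to0$ with $S$ and apply Lemma 6.2; then interchange $a$ and $b$. We also count the passage from the one-point path to $X_q^{\pm1}$ as a move.

**(ii)** *Let $n$ be even with $q<n<2q$. Let $Y$ be a tensor product of modules $X_{q'}^{\pm1}$ with $q'\le q$, and suppose $V_r\otimes Y\sim S$. Then $V_n\otimes Y$ is equivalent to the result of the move that raises the lower end of $S$ and lowers its upper end.* Indeed, $r$ is even, so there is an exact sequence
$$0\to t^qV_n\to t^{-(r-1)/2}U_a\to V_r\to0.$$
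Tensoring with $Y$ gives $V_n\otimes Y\sim K(V_r\otimes Y;\,v_0\otimes y)$, where $y$ represents the generator of $H(Y,a)$. The two ends of $S$ have type $a$ and their heights differ by $r-1$. The class of $v_0\otimes y$ is that of the lower end, so Lemma 6.2 applies.

Next we record the effect of moves on $\Theta$.

**(iii)** *If all arms are shorter than $q$, then after one move $\Theta=0$ and each end has the direction of its sign.* The interior arms of the new path are longer than $q$. So no oscillating subpath has three steps, and Lemma 6.1 applies.

**(iv)** *Consider two successive moves, the first of which deletes no arm. Each end at height $p$ whose direction equals both of its signs $\varepsilon$ adds one dimension to $\Theta$, in degree $p+(1-\varepsilon)/2$. There is no other change in $\Theta$.*

To prove (iv), apply the definition twice. All of the old path is restored. An end with opposite signs is unchanged. An end with sign $\varepsilon$ twice is prolonged by one step in direction $-\varepsilon$, followed by $2q-1$ steps in direction $\varepsilon$. If its direction was $\varepsilon$, the first two new steps prolong the last oscillating subpath. Otherwise they form a new oscillating subpath with only two steps. Lemma 6.1 gives the claim. This description also holds for the one-point path $(p)$, which two equal moves send to $(p-2h,\,p+1,\,p-1,\,p+2h)$.

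*Proof of Theorem B.* Fix $I\in\mathcal I$ and put $Y_i=X_{q_i}^{m_i}\otimes\dots\otimes X_{q_l}^{m_l}$. By Theorem 4.1 and Proposition 5.1, we must compute the homologies and $\Theta$ of $t^{d(I)}Y_1$ in case (E), and of $t^{d(I)}V_n\otimes Y_1$ in case (O). We build an equivalent string, working from level $l$ to level $1$.

In case (E), start with a point and ignore a level with $q_l=1$. By (i), level $i$ consists of $|m_i|$ equal $q_i$-moves. They displace the end of type $a$ by $x_i^+h_i$ and the other end by $x_i^-h_i$.

In case (O), start with $V_{n_l}\otimes Y_l\sim t^{m_lh_l}V_{n_l}$. This equivalence is trivial if $q_l=1$, and otherwise follows from the tensor identity because $V_{n_l}$ is a shift of $U_a$. The path is a single arm, so $\Theta=0$. At a level $i<l$, pass from $V_{n_{i+1}}\otimes Y_{i+1}$ to $V_{n_i}\otimes Y_i$ by $|m_i|$ moves of kind (i), followed by one move of kind (ii). The last move interchanges the upper and lower ends. Label the final upper end $+$ and the final lower end $-$. Then the end $\pm$ has initial direction $x_l^\pm$, and level $i$ displaces it by $x_i^\pm h_i$.

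In both cases the final heights of the ends are $p^\pm(I)$. This gives $T_0$.

At the start of level $i$, all arms are shorter than $q_i$. Only the last move of the level can reverse the sign given to an end, so only that move can delete an arm. The number of moves is congruent to $x_i^\pm$ modulo 2. If it is odd, the first move annihilates $\Theta$ by (iii). Group the remaining moves in consecutive pairs and apply (iv). It follows that classes created at level $i$ survive exactly when $x_1^\pm,\dots,x_{i-1}^\pm$ are even.

Consider an end with vector $x$ and final height $p$. At level $i$ it is prolonged by $\lfloor|x_i|/2\rfloor$ pairs. The $\nu$-th of these pairs, counted from the last, starts at height
$$p-x_1h_1-\dots-x_{i-1}h_{i-1}-2\nu\varepsilon_ih_i.$$
If $2\nu<|x_i|$, the end has direction $\varepsilon_i$ at that moment. If $2\nu=|x_i|$, its direction is the sign of the first nonzero entry after $x_i$, or $0$ if there is none. So this pair contributes a surviving class exactly when $(i,\nu)$ is admissible, and the total contribution of the end is $t^p\theta(x)$. This gives $T_4$.

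The formula for $T_2$ follows from the universal coefficient theorem. ∎

## 7. Proof of Theorem C

We use the normalization (E) or (O). Call $x$ *active* if $\theta(x)\ne0$. There is no cancellation in $T_4$, so we must decide when some $x^\pm(I)$ is active. For odd $n$, all $s_i$ are odd, and the full index set has $m=\sigma$.

**Cases with no active vector.**

* If $k\in\{2,4\}$, then $\sum|x_i|\le2$.
* Suppose $n$ is even and $k\in\{1,3\}$, or $n$ is odd and $n-k\in\{1,3\}$. Up to sign, $x$ differs from $\sigma$ by at most a signed unit vector. So it begins with $1$, $(0,-1)$ or $(2,-1)$, or it equals $(0)$ or $(2)$.
* If $n=2q$ and $k$ is odd, then $x=(\pm1)$.
* Suppose $n=q+1$ and $n-k=5$. Then $l=2$, $J_1=\{0\}$, and $I$ omits two indices. Either $m_1=1$, or $m$ is $(0,0)$ or $(0,-2)$.

None of these vectors is active.

**The remaining cases.** Now $k,n-k\ge5$, so $q\ge8$. We use the following observation. If $1\le g\le u\le2\lceil s_i/2\rceil-g$, then $J_i$ has a $u$-subset with $|m_i|\ge g$. When $s_i$ is even, the sign of $m_i$ can be prescribed.

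In case (O) we have $l\ge2$ and $2\le\kappa\le\bar n-3$.

* If $s\ge4$, take between $2$ and $s-2$ elements of $J_1$ with $m_1\ge2$, and any allowed indices outside $J_1$. This realizes every $\kappa$, and $x_1^+\ge3$.
* If $s=2$, then $(s_i)=(2,q/2-2,1)$. Take $0$ and $\kappa-1$ elements of $J_2$ with $m_2\ge1$. Then $x^+=(2,m_2-1,1)$ is active.

In case (E) we have $3\le\kappa\le\bar n-3$ for even $n$, and $3\le\kappa\le\bar n-2$ for odd $n$.

* If $s\ge5$, the observation realizes every $\kappa$ with $|m_1|\ge3$.
* If $s=4$, it realizes every $\kappa$ with $I\cap J_1=\{0,2\}$ and $m_2\ge1$. Here $q_2\ge2$, so $x^+$ is active.
* If $s=3$, then $(s_i)=(3,q/2-3,1)$ and $q_3=2$. Take $0,2,q/2$ and the first $\kappa-3$ elements of $\{4,\dots,q/2-1\}$. Then $x^+=(2,m_2,1)$ with $m_2\ge0$.
* If $s\le2$, arrange $m_1=0$ and $|m_2|\ge3$. For $s=2$, take between $3$ and $s_2-3$ elements of $J_2$, and all or none of each of $J_1$ and $J_3$. For $s=1$, take between $3$ and $s_2-2$ elements of $J_2$. This realizes $3\le\kappa\le\bar n-3$.

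Only $s=1$, $\kappa=\bar n-2$ is left, and this is exception (3). ∎

## 8. Proof of Theorem D

Let $\mu(n,k)=\mu(n,n-k)$ be the least degree in which $\ker w_1\ne0$. By the Gysin sequence, the characteristic rank is $\mu(n,k)-1$.

For an index $i$ in Theorem A put $j=k-2i$, $i'=s-i$, $j'=r-j$ and $k'=n-k=2i'+j'$. Then $q=i+i'+j+j'$, and the lowest exponent in $\gamma_i$ is $e=ii'+ij'+i'j$. Free blocks end in degree at least $2q-1$, while the block starting in degree 0 ends in degree at most $2q-1$. So Theorem A gives
$$\mu(n,k)=\min\Big(2q-1,\ \min_i\beta\Big),\qquad \beta=\begin{cases}e+q-1,&i+j\text{ odd},\\ e+\mu(r,j),&i+j\text{ even}.\end{cases}\tag{5}$$
In particular $\mu(4,2)=2$, $\mu(4,3)=3$, $\mu(5,3)=\mu(6,3)=4$, and $\mu(n,3)\ge\min(3s+q-1,\,2q-4)$.

The ring $H^*(G_j(r);\mathbb F)$ has no relations in degrees at most $j'$. Therefore
$$\mu(r,j)\ge j'\ \text{ if } j\ge1,\qquad \mu(r,j)\ge j\ \text{ if } j'\ge1.\tag{6}$$

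Assume $k,k'\ge5$. Put $\tau=\min(2q-1,\;s\min(k,k')+q-1)$, with $2q-1$ replaced by $2q-2$ if $s=2$. Theorem D says that $\mu=\tau$ apart from the three small exceptions.

**Upper bound.** For $k\le k'$, the submodule $\Lambda^k\langle v_s,\dots,v_{n-1}\rangle$ starts in cohomological degree $ks$ and is killed by $D^q$. So $\mu\le ks+q-1$, as in [MW2]. If $s=2$, the element $v_0v_2v_3\cdots v_{k-1}v_q$ has cohomological degree $q-1$ and is also killed by $D^q$. So $\mu\le2q-2$. This element accounts for the failure of the conjecture.

**Lower bound.** We use induction on $n$. For $q\ge16$, the bound for $k=3$ and the induction hypothesis give:

* **(a)** $\mu(r,3)\ge q-4$ if $s\le4$.
* **(b)** If $s<q/3$ and $j,j'\ge5$, then $\mu(r,j)=q-1$, except that for $r\in\{11,12\}$ we only claim $\mu(r,j)\ge14$.

We show that each $\beta\ge\tau$, apart from one term in each small exception. By symmetry we may drop the condition $k\le k'$ and assume $i\le i'$.

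Suppose first that $i+j$ is odd. If $i=0$, then $\beta=ks+q-1$. If $i\ge1$, then
$$\beta=2q-2+(i-1)(i'-1)+(i-1)j'+(i'-1)j.$$
Since $i=1$ forces $j\ge3$, this is at least $2q-1$ unless $i=i'=1$. In that case $s=2$ and $\beta=2q-2\geq\tau$.

From now on $i\equiv j$ and $i'\equiv j'\pmod 2$.

*Case $i\ge2$.* Here
$$\beta=2q-4+(i-2)(i'-2)+(i-2)j'+(i'-2)j+\mu(r,j).$$
Note that $i=2$ forces $j\ge2$ and $i=3$ forces $j\ge1$, and likewise for $i',j'$. With (6), this gives $\beta\ge2q-1$ unless $i=i'=j=j'=2$. That term belongs to $\widetilde G_6(12)$ and has $\beta=14$.

*Case $i=1$.* Here $j\ge3$ is odd and $\beta=q-1+(s-2)j+\mu(r,j)$.

* Let $s\ge4$. By (6), $\beta\ge2q-1+(s-3)j-s$. This suffices unless $(s,j)=(4,3)$, where (a) or $\mu(4,3)=3$ gives $\beta\ge2q$.
* Let $s=3$. If $q=8$, we have $\widetilde G_5(11)$ and $\beta=14$. Let $q\ge16$. If $j=3$, then (a) gives $\beta\ge2q-2\ge q+14=\tau$. If $j'\in\{2,4\}$, then (6) gives $\beta\ge q-1+2(q-7)\ge2q-1$. Otherwise (b) gives $\beta\ge2q-1$.
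* Let $s=2$. If $q=8$, we have $\widetilde G_5(10)$ and $\beta=11$. Let $q\ge16$. If $\min(j,j')=3$, then (a) gives $\beta\ge2q-5\ge q+9=\tau$. Otherwise (b) gives $\beta=2q-2$.

*Case $i=0$.* Here $k=j\ge6$ and $s+j'\ge4$, so $q\ge16$. We have $\beta=ks+\mu(r,k)$. We may assume $ks<2q$, and hence $s<q/3$. If $j'\ge5$, then (b) gives either $\beta=ks+q-1$, or $q=16$ and $\beta\ge38$.

Let $j'\le4$. The number $ks-2q=(k-2)(s-2)-4-2j'$ is nonnegative for $s\ge4$, since $s=4$ forces $k\ge8$. So $s\le3$ and $j'\ge1$, and (6) gives $\beta\ge(s+1)k$.

* If $s=1$, then $k'=5$ and $\beta\ge2(q-4)\ge q+4=\tau$.
* If $s\in\{2,3\}$, then $k\ge q-6$ and $\beta\ge(s+1)(q-6)\ge\tau$.

This completes the induction. ∎

## 9. Proof of Corollary E

(1) If $k$ is odd and $n=2q$, then $\delta=0$ by [MW2, Proposition 4.12]. Conversely, suppose $\delta=0$. Then
$$H^*(G_k(n);\mathbb F)=\mathbb F[w_1,\dots,w_k]/(f_1,\dots,f_{k-1},w_1g)$$
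with $\deg g\le n-1$. The relations form a regular sequence, so multiplication by $g$ identifies $\operatorname{coker}w_1$ with $\ker w_1$. Thus $\mu(n,k)=\deg g\le n-1$, and Theorem D forces $n=2q$ and $\deg g=2q-1$.

The average length of a Jordan block is then $2q$, so every block has length $2q$. For even $k$ this contradicts Theorem A with $i=k/2$. This proves (1). Together with Theorems B and C, it shows that $2^{\delta+1}$ kills the torsion for every $k$.

(2) An end with $p=0$ and $x<(-2,0,\dots,0)$ contributes $t^{2q-1}$ to $T_4$. When $ks>q$, the following sets have such an end $(p^-,x^-)$.

* For $k$ even, which forces $s\ge3$, take $I=\{0,2,\dots,k-2\}$.
* For $k$ odd and $n<2q$ even, take $I=\{1,3,\dots,k-2\}$.
* For $k$ and $n$ odd, pass to $\widetilde G_{n-k}(n)$. Reflect each of $1,3,\dots,k-2$ within its interval $J_i$, and let $I$ be the complement of the resulting set.

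In the last two cases, either $x_1^-\le-3$, or $x^-=(-2,x_2,-1)$ with $x_2\le0$.

Finally, let $k$ be even and $ks\le q$. Then $q_2=q/2$ and $s_2\ge5$. The set $I=\{s,s+2,\dots,s+k-2\}$ has an end with $p=ks$, $x_1=0$ and $x_2\le-3$. It contributes $t^{ks+q-1}$. ∎

## References

[AM] J. F. Adams, H. R. Margolis, *Modules over the Steenrod algebra*, Topology 10 (1971), 271–282.

[CJP] U. A. Colović, M. Jovanović, B. I. Prvulović, *Cohomology rings of oriented Grassmann manifolds $\widetilde G_{2^t,4}$*, Topology Appl. 367 (2025), 109318.

[CT] J. F. Carlson, J. Thévenaz, *Torsion endo-trivial modules*, Algebr. Represent. Theory 3 (2000), 303–335.

[E] C. Ehresmann, *Sur la topologie de certaines variétés algébriques réelles*, J. Math. Pures Appl. 16 (1937), 69–100.

[HMW] T. Hudson, Á. K. Matszangosz, M. Wendt, *Chow–Witt rings and topology of flag varieties*, J. Topol. 17 (2024).

[HS] F. Himstedt, P. Symonds, *Exterior and symmetric powers of modules for cyclic 2-groups*, arXiv:1510.02370.

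[J] M. Jovanović, *On integral cohomology algebra of some oriented Grassmann manifolds*, arXiv:2212.08557.

[K] M. Korhonen, *Decomposition of exterior and symmetric squares in characteristic two*, arXiv:2101.01365.

[MW1] Á. K. Matszangosz, M. Wendt, *The mod 2 cohomology rings of oriented Grassmannians via Koszul complexes*, arXiv:2310.11129.

[MW2] Á. K. Matszangosz, M. Wendt, *4-torsion classes in the integral cohomology of oriented Grassmannians*, arXiv:2403.06897. Numbering refers to the March 2024 version.

[O] T. Ozawa, *The $\mathbb Z_2$-Betti numbers of oriented Grassmannians*, Osaka J. Math. 59 (2022), 843–851.

[PPR] Z. Z. Petrović, B. I. Prvulović, M. Radovanović, *Characteristic rank of canonical vector bundles over oriented Grassmann manifolds $\widetilde G_{3,n}$*, Topology Appl. 230 (2017), 114–121.

[PR] B. I. Prvulović, M. Radovanović, *On the characteristic rank of vector bundles over oriented Grassmannians*, Fund. Math. 244 (2019), 167–190.

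[R] C. M. Ringel, *The indecomposable representations of the dihedral 2-groups*, Math. Ann. 214 (1975), 19–34.
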